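\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=25mm]{geometry}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\const}{\mathop{\rm const}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}}

\begin{document}

\par\noindent{\LARGE\bf Classification of closed-form solutions\\ of nonlinear diffusion equations\par}

{\vspace{5mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
All closed-form solutions are determined for the one-dimensional porous medium equation $u_t=(u^m)_{xx}$ with any $m>1$, for the fast diffusion equation $u_t=(\ln u)_{xx}$, and for exponential and irrational power diffusivities. No ansatz is imposed. A closed form is any finite expression built from algebraic functions, quadratures, elementary and classical special functions, and arbitrary functions of time. The lists found in handbooks are proved to be complete. Apart from the King--Rosenau solution, every such solution is Lie invariant.
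}\par\vspace{5mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This paper deals with the nonlinear diffusion equations
\begin{equation}\label{nde}
u_t=(d(u)u_x)_x,\qquad d=u^\mu\quad(\mu\in\mathbb R,\ \mu\ne0)\quad\mbox{or}\quad d=e^u .
\end{equation}
These diffusivities are singled out by Ovsiannikov's group classification~\cite{Ovs}. For $\mu>0$ equation~\eqref{nde} is the porous medium equation~\cite{Vaz}, and for $\mu=-1$ it is the fast diffusion equation $u_t=(\ln u)_{xx}$.

Exact solutions of~\eqref{nde} have been sought by Lie reduction, invariant subspaces~\cite{GS,King}, separation of variables~\cite{DV,Ros}, differential constraints~\cite{KV} and nonclassical symmetries~\cite{Gan,PVI}. The results are collected in~\cite{Iva,PZ}. Popovych and Ivanova~\cite{PI} showed that the potential symmetries of diffusion--convection equations reduce to point ones by means of Lisle's potential equivalence transformations (PETs)~\cite{Lisle}. They traced the action of PETs on the known solutions of the fast diffusion equation, and asked whether other kinds of symmetry reduce in a similar way.

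Behind this question lies a more basic one. Can any method at all give an explicit solution that is missing from the known lists? The classifications cited above are complete only within a chosen ansatz or class of operators. Completeness theorems free of an ansatz are known for ordinary differential equations, including travelling wave reductions~\cite{CM,Dem,Ere,Ume}. We know of no such theorem for the partial differential equations~\eqref{nde}.

We answer the question for all equations~\eqref{nde} except those with rational $\mu\in[-2,0)$, $\mu\ne-1$. Closed form is understood in the wide sense of Painlev\'e and Umemura~\cite{Ume}. The solutions in our lists are all known, and the new statement is that there are no others.

Several tools are borrowed. Moving a solution by a differential Galois group is an idea going back to Liouville, which we use in Kolchin's form~\cite{Kol}. Expansions near singular curves come from Painlev\'e analysis~\cite{WTC}. Counting Puiseux branches and residues is familiar from~\cite{CS,CM,Dem,Ere}. The divergence arguments extend Kovalevskaya's example for the heat equation.

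The plan is as follows. Section~2 gives the definition and the classification theorems. Singularities of solutions are described in Section~3. In Section~4 we show that a closed-form solution involves at most one transcendental function of~$x$. Section~5 treats the equations without movable branch points, among them the fast diffusion equation. Section~6 lists the algebraic invariant solutions of the porous medium equation, and Section~7 proves that all algebraic solutions are invariant.

\section{Classification of closed-form solutions}

In terms of the pressure $w=d(u)$, equation~\eqref{nde} reads
\begin{equation}\label{eq}
w_t=Q(w):=ww_{xx}+\gamma w_x^2 ,
\end{equation}
where $\gamma=1/\mu$ for $d=u^\mu$ and $\gamma=0$ for $d=e^u$. We put
\[
p=\frac1{1+\gamma}\quad(\gamma\ne-1),\qquad \nu=2+4\gamma .
\]
\emph{Throughout, $\gamma$ is irrational, or $\gamma=-1$, or $\gamma>-1/2$.} Solutions are nonzero and may be complex. They are listed up to the symmetry group $G$ of the transformations
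\[
\tilde w(t,x)=\varepsilon_3\varepsilon_4^{-2}\,w(\varepsilon_3t+\varepsilon_1,\varepsilon_4x+\varepsilon_2),\qquad
\varepsilon_i\in\CC,\quad\varepsilon_3\varepsilon_4\ne0 .
\]
A solution is \emph{Lie invariant} if it is invariant under a nonzero operator
\begin{equation}\label{V}
V=(c_1t+c_2)\p_t+(c_3x+c_4)\p_x+(2c_3-c_1)w\p_w,\qquad c_i\in\CC .
\end{equation}
The hodograph PET~\cite{Lisle,PI} replaces $\mu$ by $-2-\mu$ and takes the form
\begin{equation}\label{pet}
\tilde t=t,\quad \tilde x=v,\quad \tilde w=w^{1+2\gamma},\quad \tilde\gamma=\frac{-\gamma}{1+2\gamma},
\qquad\mbox{where}\quad dv=w^\gamma(dx+\gamma w_x\,dt).
\end{equation}

Let $\Omega$ be an algebraic closure of the field of meromorphic functions on a bidisc in the $(t,x)$-plane, with the derivations $\p_t$ and~$\p_x$. The algebraically closed field $K=\ker\p_x$ consists of the functions of~$t$ alone, and a prime denotes $\p_t$ on~$K$. Elements of the algebraic closure $F_0$ of $K(x)$ are called \emph{algebraic in~$x$}.

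\begin{definition}
A function has a \emph{closed form} if, for some bidisc, it lies in the last field of a chain $F_0\subset F_1\subset\dots\subset F_n\subset\Omega$, where each $F_{i+1}$ is the algebraic closure of a strongly normal extension~\cite[Chapter~VI]{Kol} of~$F_i$.
\end{definition}

\begin{note}
Thus one starts from $x$ and arbitrary analytic functions of~$t$. One may then repeatedly solve algebraic equations, differentiate, integrate closed one-forms and solve compatible linear systems $d\Psi=(A\,dx+B\,dt)\Psi$. One may also substitute known functions into $\exp$, $\ln$, and into Bessel, hypergeometric, Heun, elliptic or abelian functions with constant parameters. In particular, $u$ has a closed form if and only if $w$ has. Inversion of transcendental functions is not among the operations, so solutions given only implicitly are in general not included.
\end{note}

\begin{theorem}\label{T1}
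Let $d=e^u$, or $d=u^\mu$ with $\mu$ positive or irrational. Up to $G$, the closed-form solutions of~\eqref{eq} are exactly
\begin{equation}\label{list}
\begin{split}&
1)\ w=1;\qquad 2)\ w=x^p;\qquad 3)\ w=x+\gamma t;\\&
4)\ w=-\frac{x^2}{\nu t}+Ct^{-2/\nu};\qquad
5)\ w=-\frac{x^2}{\nu t}+Ct^{-p(3-p)/2}x^p;\\&
6)\ w=\sigma\bigl(\sigma+\tfrac32t\bigr)^2,\quad \sigma=\bigl(x+\tfrac94t^2\bigr)^{1/2}\qquad\mbox{(for $\mu=1$ only)},
\end{split}
\end{equation}
where $C$ is an arbitrary constant.
\end{theorem}

Here 4) is the Barenblatt solution and 5) is the dipole solution. Solution 6) appears in parametric form in~\cite{Iva,PZ}.

\begin{theorem}\label{T2}
Up to $G$, the closed-form solutions of $u_t=(\ln u)_{xx}$ are exactly $u=1/w$ with
\begin{equation}\label{fde}
\begin{split}&
1)\ w=1;\qquad 2)\ w=e^x;\qquad 3)\ w=1+e^{x+t};\qquad 4)\ w=x-t+Cte^{-x/t};\\&
5)\ w=\frac{x^2}{2t}+Ct;\qquad 6)\ w=\frac{\cosh x-1}{t};\qquad 7)\ w=\frac{\cosh x-\cosh t}{\sinh t}.
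\end{split}
\end{equation}
\end{theorem}

Over $\CC$, these are the explicit solutions collected in~\cite{PI,PVI}. The last one is the King--Rosenau solution~\cite{King,Ros}.

\begin{theorem}\label{T3}
Let $\mu<-2$ be rational. Every closed-form solution of~\eqref{eq} is algebraic in $x$ and Lie invariant. Up to $G$, it either belongs to~\eqref{list} or is the image under PET~\eqref{pet} of a solution from~\eqref{list} with the exponent $-2-\mu$.
\end{theorem}

\begin{corollary}
In all these cases every closed-form solution is Lie invariant, except for the $G$-orbit of the King--Rosenau solution.
\end{corollary}

The listed functions solve~\eqref{eq} by substitution, so only completeness has to be proved. We use three known results.
\begin{itemize}
\item[(K)] A strongly normal extension of an algebraically closed differential field $F$ with constants $\CC$ has the form $F(g)$. Here $g$ is a generic point over $F$ of a connected complex algebraic group, and $g_tg^{-1}$, $g_xg^{-1}$ are defined over~$F$ \cite[Chapter~VI]{Kol}.
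\item[(A)] A formal power series which is algebraic over the ring of convergent power series is convergent~\cite{Art}.
\item[(T)] A holomorphic family of compact Riemann surfaces with marked points, parametrized by $\CC$, is locally trivial. This is Liouville's theorem applied to the classifying map, since Teichm\"uller spaces are bounded domains~\cite{Nag}.
\end{itemize}

\section{Singularities of solutions}

Let $\Bbbk$ be a field with a derivation $'$, let $s\in\Bbbk$ and $y=x-s$. On formal Puiseux series in $y$ over $\Bbbk$ we put $\p_x=\p_y$ and $\p_t={}'-s'\p_y$. All exponents of such series are rational.

\begin{lemma}\label{local}
For a solution $w=cy^\alpha+\cdots$ of~\eqref{eq} in ascending powers of $y$, one of the following holds:
\[
\begin{array}{lll}
{\rm(a)}&\alpha=0,&\Lambda=\{0,1\};\\
{\rm(b)}&\alpha=1,\ s'=-\gamma c\ne0,&\Lambda=\{0,1-\gamma\};\\
{\rm(c)}&\alpha=p\in(0,2),\ \mbox{and $s'=0$ if $p\ge1$},\quad&\Lambda=\{p-1,p\};\\
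{\rm(d)}&\alpha\ge2,\ s'=0.
\end{array}
\]
In cases {\rm(a)--(c)}, the difference of two distinct solutions with the same leading term has its lowest exponent in~$\Lambda$. If $\alpha$ is an integer, then the first non-integer exponent of $w$, if any, also lies in~$\Lambda$.

A solution $w=cx^\alpha+\cdots$ in descending powers of $x$ has $\alpha\le2$. For such a solution, and in case~{\rm(d)}, we have $c'=\nu c^2$ if $\alpha=2$. If $\alpha\ne2$, then $c'=0$ and all the coefficients are polynomials in~$t$.
\end{lemma}

\begin{proof}
We have $Q(w)=c^2\alpha\bigl((1+\gamma)\alpha-1\bigr)y^{2\alpha-2}+\cdots$. On the other side, $w_t=-s'\alpha cy^{\alpha-1}+\cdots$, and $w_t=c'y^\alpha+\cdots$ if $s'=0$. By the assumption on $\gamma$, a rational $p$ lies in $(0,2)$. Comparing leading terms gives the possible values of~$\alpha$.

In cases (a)--(c) the principal part of the linearized equation is an Euler operator. It is $c\p_y^2$, $c(y\p_y^2+\gamma\p_y)$ and the linearization $L$ of $Q$ at $cy^p$, respectively, where
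\begin{equation}\label{L}
Ly^\lambda=(\lambda-p)(\lambda-p+1)\,cy^{p}\,y^{\lambda-2}.
\end{equation}
This operator annihilates the terms mentioned in the statement, and $\Lambda$ is its set of exponents. In case (d) and at infinity, equation~\eqref{eq} is a triangular system of ordinary differential equations for the coefficients. For $\alpha\ne2$ the derivative of each coefficient is a polynomial in the preceding ones.
\end{proof}

We call equation~\eqref{eq} \emph{unbranched} if $\gamma$ is irrational, $0$ or~$-1$. For such equations Lemma~\ref{local} allows fractional exponents at a finite point only in case~(d).

\begin{lemma}\label{div}
Let $X$ be a smooth variety over a differential field, and let $\p_t$, $\p_x$ extend to commuting derivations of its structure sheaf, which contains $t$ and~$x$. Let $w$ be a solution of~\eqref{eq} algebraic over the function field of $X$, and let $\Delta$ be a prime divisor that is not $\p_x$-invariant. Then $w$ has no pole along~$\Delta$. If the equation is unbranched and a branch of $w$ is ramified along~$\Delta$, then this branch is of type~{\rm(d)} and $\Delta$ is $\p_t$-invariant.
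\end{lemma}

\begin{proof}
The Taylor map $f\mapsto\sum_n(\p_x^nf)|_\Delta\,y^n/n!$ identifies the completed local ring of $\Delta$ with $\Bbbk[[y]]$, and $\p_x$ with~$\p_y$. Then $\Bbbk=\ker\p_x$ is preserved by $\p_t$ and contains $s=x-y$. Since $\p_ty=-s'$, Lemma~\ref{local} applies to every branch of~$w$.
\end{proof}

\section{Reduction to one transcendental function}

The equation $Q(\theta)=0$ means that $\theta\in K$ or $(\theta/\theta_x)_x=1+\gamma$. So its solutions outside $K$ are
\begin{equation}\label{steady}
\theta=cy^p,\quad y=x-b\quad(\gamma\ne-1),\qquad\quad \theta=ce^{\lambda x}\quad(\gamma=-1),\qquad b,c,\lambda\in K .
\end{equation}
We write $\ell=\ln y$, shrinking the bidisc when necessary.

\begin{lemma}\label{galois}
Let a closed-form solution $w$ not be algebraic in~$x$. If $\gamma$ is irrational or $\gamma=-1$, then $w$ is algebraic over $K(x,\theta)$ for some $\theta$ from~\eqref{steady}. Otherwise $w$ is algebraic over $K(x,\ell)$ for some $b\in K$.
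\end{lemma}

\begin{proof}
Choose $i$ with $w\in F_{i+1}$ and $w\notin F:=F_i$. By (K), $w$ is algebraic over $E=F(g)$, where $g$ is generic in a connected algebraic group~$H$. Let $W^n+R_1(g)W^{n-1}+\dots+R_n(g)$ be its minimal polynomial, with $R_j\in F(H)$. Some $R_j$ is not constant on~$H$.

Let $\sigma$ be the generic point of $H$ over $\Omega$, on which both derivations act trivially. The map $g\mapsto g\sigma$ is a differential embedding $E\to\Omega(H)$. Hence all the roots of
\[
P_\sigma=W^n+R_1(g\sigma)W^{n-1}+\dots+R_n(g\sigma)
\]
solve~\eqref{eq}. Let $\Delta$ be the polar divisor of~$R_j$. By Lemma~\ref{div}, the components of the polar divisor $g^{-1}\Delta$ of $R_j(g\sigma)$ are $\p_x$-invariant, and so they are defined over~$K$. If $\Delta$ were not empty, we would have $g\sigma_0\in\Delta$ for some $\sigma_0\in H(K)$. Since $K\subset F$, this contradicts the genericity of~$g$. So all the $R_j$ are regular on~$H$.

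Restrict $\sigma$ to a closed irreducible complex curve $Z\subset H$ through the unit element on which some $R_j(g\sigma)$ is not constant. The discriminant does not vanish at the unit, so the roots remain solutions. One of them has a pole at a point at infinity of~$Z$. It has an expansion
\[
\hat w=\epsilon^{-k}(w_0+\epsilon w_1+\cdots),\qquad k\ge1,\quad w_j\in\Omega,\quad w_0\ne0,
\]
where $\epsilon$ is a root of a local parameter and $\epsilon_t=\epsilon_x=0$. Equation~\eqref{eq} gives $Q(w_0)=0$. It also expresses $Lw_j$ as a differential polynomial in $w_0,\dots,w_{j-1}$, where $L$ is the linearization of $Q$ at~$w_0$.

We claim that all the $w_j$ lie in the following differential ring~$\mathcal A$. If $w_0\in K$, then $\mathcal A=K[x]$. Otherwise $w_0=\theta$ is as in~\eqref{steady}, and
\[
\mathcal A=K[x,\theta^{\pm1}]\ \ (\gamma=-1),\qquad
\mathcal A=K[y^{\pm1},\theta^{\pm1},\ell]\ \ (p\in\mathbb Q),\qquad
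\mathcal A=K[y^{\pm1},\theta^{\pm1}]\ \ (p\notin\mathbb Q).
\]
Except in the last case, $L$ maps $\mathcal A$ onto itself and has its kernel in~$\mathcal A$. This follows from $L=w_0\p_x^2$, from $L=\theta(\p_x-\lambda)^2$ and from~\eqref{L}, respectively.

In the last case we prove by induction that $w_j$ has degree at most one in $\theta$, and that the parts of degree one are the Taylor coefficients of $c(\epsilon)(x-b(\epsilon))^p$ for some $b(\epsilon),c(\epsilon)\in K[[\epsilon]]$. The expression for $Lw_j$ has degree at most two. Its part of degree two is matched by the next Taylor coefficient, because $Q$ annihilates $c(\epsilon)(x-b(\epsilon))^p$. The rest has a preimage of degree at most zero by~\eqref{L}, since $p$ is irrational. Adding an element of $\ker L$ only changes the $j$th coefficients of $b(\epsilon)$ and~$c(\epsilon)$. The claim is proved.

Let $A$ be the fraction field of~$\mathcal A$. The fields $\Omega$ and $A((\epsilon))$ are linearly disjoint over~$A$. Hence the minimal polynomial of $\hat w$ over $\Omega(Z)$ has coefficients in~$A(Z)$. It is a monic factor of $P_\sigma$, so it can be specialized at a place of $Z$ over the unit. Thus some conjugate $w^*$ of $w$ over $E$ is algebraic over~$A$.

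Since $w^*\notin F_0$, the field $A$ has transcendence degree one over $K(x)$. Its transcendental generator, $\theta$ or $\ell$, is then algebraic over~$E$. An $E$-automorphism of $\bar E$ taking $w^*$ to $w$ commutes with the derivations. It therefore multiplies $\theta$ by a constant or adds a constant to~$\ell$, and the lemma follows.
\end{proof}

\begin{lemma}\label{nolog}
If $\gamma>-1/2$ is rational, then every closed-form solution is algebraic in~$x$.
\end{lemma}

\begin{proof}
Suppose not. Then $w$ is algebraic over $K(y,\ell)$, and $\varphi=\p w/\p\ell$ is a nonzero solution of the linearized equation. Expand any branch of $w$ in ascending powers of $y$, with coefficients algebraic over~$K(\ell)$. Let $w_*=c(\ell)y^\alpha$ be the leading term. We show that $\alpha\ge2$ and $b'=0$.

As in Lemma~\ref{local}, $\alpha>1$ forces $b'=0$. Assume $\alpha<2$. If $\alpha<1$ or $b'=0$, then $Q(w_*)=0$, so $w_*\in K$ or $w_*\in Ky^p$. If $\alpha=1$ and $b'\ne0$, then $Q(w_*)+b'w_{*x}=0$. For $\gamma\ne0$ this says that $w_*^\gamma(\gamma w_{*x}+b')$ does not depend on~$x$. It has degree $\gamma$ in $y$, so it vanishes and $w_*=-b'y/\gamma$. For $\gamma=0$ we get $d(c+c_\ell+b'\ell)=-b'dc/c$. The absence of residues gives $c\in K$ and then $b'=0$, which was excluded.

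So $w_*$ is as in case (a), (b) or (c) of Lemma~\ref{local}, with $c\in K$. The leading term of $\varphi$ is annihilated by the corresponding Euler operator and has an exponent $\lambda>\alpha$. This is possible only in case~(a) with $\lambda=1$, and in case~(b) with $\lambda=1-\gamma<3/2$. The leading term of $w-w_*$ has exponent at most $\lambda$, whereas $w_*$ itself forces only terms of exponent at least~$2$. Hence this term is also annihilated by the Euler operator, and it lies in $Ky^\lambda$. Then $\varphi$ has no term with the exponent $\lambda$, a contradiction.

At $y=\infty$ every branch has $\alpha\le2$, since otherwise $Q(w_*)=0$ and $\alpha=p<2$. The ring $K[y^{\pm1},\ell]$ has no $\p_x$-invariant prime divisors, because $\ln y$ is not algebraic. By Lemma~\ref{div}, the $j$th coefficient of the minimal polynomial of $w$ lies in this ring. By the two bounds on $\alpha$, it lies in $y^{2j}K[\ell]$.

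Thus $w=y^2c(\ell)$, and some branch of $c$ grows like $\ell^k$, $k>0$, as $\ell\to\infty$. Then $Q(w)/y^2=\nu c^2+\cdots$ has order $2k$, while $w_t/y^2$ has order at most~$k$. This is impossible since $\nu\ne0$.
\end{proof}

\section{Equations without movable branch points}

In this section equation~\eqref{eq} is unbranched.

\begin{lemma}\label{poly}
A solution algebraic in $x$ is a polynomial in $x$ of degree at most two.
\end{lemma}

\begin{proof}
Let the curve of $w$ over $K$ have genus $g$ and $n$ sheets over the $x$-line. Let it have $r_\infty$ points at infinity and $r$ finite ramification points, whose indices add up to~$e$. The latter points are of type~(d), so $2e\le\deg w\le2n$ by Lemma~\ref{local}. The Riemann--Hurwitz formula gives $r+r_\infty=2-2g+e-n\le2$. If $r=1$, then $e=n$ and $w/(x-s)^2$ has no poles, so that $w$ is not ramified after all. Hence $r=0$ and $n=1$, and Lemma~\ref{local} bounds the degree.
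\end{proof}

\begin{lemma}\label{three}
A closed-form solution that is not algebraic in $x$ equals $\theta+f+c_-\theta^{-1}$, where $\theta$ is as in~\eqref{steady}, $f\in F_0$ and $c_-\in K$. If $\gamma$ is irrational, then $c_-=0$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{galois} and~\ref{nolog}, $\gamma\ne0$ and $w$ is a nonconstant algebraic function of $\theta$ over~$F_0$. No divisor $\theta=a$ with $0\ne a\in F_0$ is $\p_x$-invariant. So the poles of $w$ lie over $\theta=0,\infty$.

The leading term $\theta_1=a\theta^k$ at a pole satisfies $Q(\theta_1)=0$. Compare its logarithmic derivative with~\eqref{steady}, using the fact that $(a_x/a)\,dx$ has only simple poles with rational residues. We get $a\in K$, and $k=1$ if $\gamma$ is irrational. The linearization $L$ of $Q$ at $\theta_1$ is injective on $F_0\theta_1^{\,j}$ for $j\ne1$. Hence the further terms are determined uniquely, and the expansion at this pole has the form
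\begin{equation}\label{pole}
w=\theta_1+f_0+f_1\theta_1^{-1}+f_2\theta_1^{-2}+\cdots,\qquad f_j\in F_0 .
\end{equation}
We rename $\theta_1$ for one of the poles as~$\theta$. Modulo $K$, the function $\theta_t/\theta$ equals $-pb'/y$ or~$\lambda'x$.

\emph{Let $b'\ne0$, respectively $\lambda'\ne0$.} Expansion at $y=0$, respectively at $x=\infty$, shows that no $a\in F_0$ satisfies $a_t/a=\theta_t/\theta$. By Lemma~\ref{div}, $w$ is unramified for $\theta\ne0,\infty$. So it is a Laurent polynomial in a root of~$\theta$. Applying~\eqref{pole} at each pole gives the assertion.

\emph{Let $b'=0$, respectively $\lambda'=0$.} Put $(U,\eta,D)=(w/y^2,\theta/y^2,y\p_x)$, respectively $(w,\theta,\p_x)$. The recursion for~\eqref{pole} can be solved within Laurent series $U\in K((1/\eta))$. By uniqueness $U$ is such a series, so it is algebraic over~$K(\eta)$.

Consider the curve with the function field $K(U,DU,D^2U,\dots)$. The differential $\omega$ dual to $D$ is a constant multiple of $d\eta/\eta$. The preceding remark applies to each pole of $U$ with its own~$\theta_1$. Hence each pole of $U$ on this curve is simple, and it is a pole of~$\omega$. A zero of $\omega$ of order $e-1\ge1$ comes from a ramification point of type~(d), so $U$ vanishes there to order at least~$2e$. Summing over the zeros of $\omega$, we obtain
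\[
\textstyle -2\le\deg\omega\le\sum(e-1)-\deg U\le-\sum(e+1).
\]
So $\omega$ has no zeros, the curve is rational and $\omega$ has two poles. The residue of $d\eta/\eta$ at the chosen pole is $-1$, so $\eta$ is a coordinate on the curve. The function $U$ has at most simple poles at $\eta=0,\infty$ and no others, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1} for $\gamma=0$ and for irrational $\gamma$]
The polynomial solutions of degree at most two are 1), 3) and~4) in~\eqref{list}. It remains to substitute $w=\theta+f$ for irrational~$\gamma$. Splitting with respect to $\theta$ gives $Lf=\theta_t$ and $f_t=Q(f)$. By~\eqref{L}, the first equation yields $f=a_2y^2+a_1y$ with $(1-p)(2-p)a_1=-pb'$. The second one yields $-b'a_1=\gamma a_1^2$. If $b'\ne0$, these relations imply $p=1$, which is false. So $b'=a_1=0$, $a_2'=\nu a_2^2$ and $\theta_t=(2-p)(3-p)a_2\theta$. We obtain solutions 2) and~5).
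\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The polynomial solutions are 1), 5), and 4) with $C=0$, in~\eqref{fde}. For $w=\theta+f+\theta_-$ with $\theta_-=c_-/\theta$, splitting gives
\[
\theta_t=\theta\,(\p_x-\lambda)^2f,\qquad (\theta_-)_t=\theta_-(\p_x+\lambda)^2f,\qquad f_t=Q(f)+4\lambda^2c_- .
\]
By the first equation $f$ is linear in $x$, with slope $\lambda'/\lambda^2$. If $c_-\ne0$, the second equation gives the opposite slope.

If $\lambda'\ne0$, then $c_-=0$, and up to $G$ we get $f=x-t$, $\lambda=-1/t$ and $\theta=Cte^{-x/t}$. If $\lambda'=0$, then $f\in K$ and we scale $\lambda$ to~$1$. For $c_-=0$ we get solutions 2) and~3). For $c_-\ne0$ a shift of $x$ gives $w=f+h\cosh x$ with $h'=fh$ and $f'=h^2$. The constant $f^2-h^2$ can be scaled to $0$ or $1$, which gives 6) or~7).
\end{proof}

\section{Algebraic invariant solutions}

From now on $\gamma$ is rational, $\gamma>-1/2$ and $\gamma\ne0$. For $\beta\ne2$, denote the formal solution with the initial value $x^\beta$ by
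\[
\textstyle W_\beta=\sum_{n\ge0}a_nt^nx^{\lambda_n},\qquad \lambda_n=\beta+n(\beta-2),\quad a_0=1,\quad a_1=\beta\bigl((1+\gamma)\beta-1\bigr).
\]

\begin{lemma}\label{diverge}
The series $W_\beta$ diverges for $\beta>2$.
\end{lemma}

\begin{proof}
We have
\[
\textstyle 2(n+1)a_{n+1}=\sum_{i+j=n}a_ia_j\bigl(\lambda_i(\lambda_i-1)+\lambda_j(\lambda_j-1)+2\gamma\lambda_i\lambda_j\bigr).
\]
Since $\lambda_i>2$ and $2\gamma>-1$, the bracket exceeds $(\lambda_i-\lambda_j)^2/2$. So all the $a_n$ are positive, and $2(n+1)a_{n+1}\ge(\beta-2)^2n^2a_n$.
\end{proof}

\begin{lemma}\label{selfsim}
Let $\gamma>0$. Every Lie invariant solution algebraic in $x$ belongs to~\eqref{list} up to~$G$. If $W_\beta$ is algebraic, then $\beta\in\{0,1,p\}$ or $(\gamma,\beta)=(1,3/2)$.
\end{lemma}

\begin{proof}
\emph{Operators~\eqref{V} with $c_1c_3=0$.} If $c_1=c_2=0$, then up to $G$ we have $w=c(t)$ or $w=c(t)x^2$, which gives 1) or~4). A travelling wave of speed $c$ satisfies $w^\gamma(\gamma w_x+c)=h=\const$. The form $dx=\gamma\,dw/(hw^{-\gamma}-c)$ has nonzero residues unless $hc=0$, so only 1)--3) occur. A solution $e^{2t}f(xe^{-t})$ has leading coefficient $\const\cdot e^{(2-\alpha)t}$ at infinity, contrary to Lemma~\ref{local}. These arguments do not use the sign of~$\gamma$.

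There remains $w=f(\xi)/t$ with $\xi=x-c\ln t$, where $Q(f)+cf_\xi+f=0$. At infinity $f=-\xi^2/\nu+\cdots$. The principal part of the linearization multiplies $\xi^{2-j}$ by $(j-1)(\nu-j)/\nu$. So there are no terms with $0<j<1$, and the equation for $j=1$ gives $c=0$. Then $f^{2\gamma}(f_\xi^2+4f/\nu)=h=\const$. If $h\ne0$, all the zeros of $f$ have exponent $p<1$. The form $\xi\,d\xi/f$ then has poles only at infinity, all with positive residues, which is impossible. For $h=0$ we get~4).

\emph{Self-similar solutions.} Now let $w=t^{\beta\kappa}f(xt^{-\kappa})$ with $\kappa\ne0$ and $\beta=2-1/\kappa$. At a fixed time put
\[
A=\frac{xw_x}{w},\qquad B=\frac{x^2}{tw},\qquad \omega=\frac{dx}{x}.
\]
These are variants of the usual phase plane variables~\cite{Vaz}. A constant $B$ gives~4). Otherwise let $\Gamma$ be the compact Riemann surface with the function field $\CC(A,B)$. Then $\omega=dB/((2-A)B)$ is a differential on~$\Gamma$.

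Singular points with $x\ne0,\infty$ move in time. Exponents $\alpha>2$ at $x=0$ and $\alpha<2$ at $x=\infty$ require coefficients polynomial in~$t$. In that case $\alpha=\beta$ and the branch is $W_\beta$ up to scaling, so $\alpha>2$ is excluded by Lemma~\ref{diverge}. By Lemma~\ref{local}, Table~1 therefore contains all the zeros and poles of $B$ and all the poles of~$\omega$. In it $k=\deg B$, and $q$ is the denominator of~$\gamma$.

\begin{center}
{\bf Table 1.} Special points of $\Gamma$. Orders and residues are summed over each type.\\[1ex]
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|l|c|c|}
\hline
N&Position&$\alpha$&Behaviour of $B$&res $\omega$&res $B\omega$\\
\hline
1&$x=0$&$0$&zeros of order $k-\varepsilon$&$(k-\varepsilon)/2$&$0$\\
2&$x=0$&$p$&zeros of order $\varepsilon\in\{0,1\}$&$\varepsilon/(2-p)$&$0$\\
3&$x\ne0,\infty$&$1$&poles of order $M\in\{0,1\}$&$0$&$-\gamma M/\kappa$\\
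4&$x\ne0,\infty$&$p$&poles of order $N\in q\mathbb Z$&$0$&$0$\\
5&$x=\infty$&$\beta<2$&poles of order $\delta\in\{0,1\}$&$-\delta\kappa$&$\delta\kappa a_1$\\
6&$x=0,\infty$&$2$&$B=-\nu$&$-n$&$\nu n$\\
\hline
\end{tabular}
\end{center}

The last row defines~$n$. To justify the other entries, note that the scalings $(x,w)\mapsto(cx,c^2w)$ preserve $A$ and~$B$. They normalize the leading coefficient for types 2 and~5, and the position for type~3. After that the expansion is unique by Lemma~\ref{local}, because $\gamma>0$. For types 2, 3 and~5 it is $x^p$ times a power series in $x^{2-p}$, a power series in $x-s$, and $W_\beta$, respectively. So $\Gamma$ has at most one point of each of these types, and $B$ or $1/B$ is a local parameter there.

At a point of type~4, the orders of $A$ and $B$ are integers in the ratio $1+\gamma$. Hence $q$ divides~$N$. The residues are read off from the expansions. For type~3 we use $w=-s'(x-s)/\gamma+\cdots$ with $s'=\kappa s/t$. For type~5 we use $1/B=z(1+a_1z+\cdots)$ and $\omega=-\kappa\,dz/z$, where $z=tx^{\beta-2}$.

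Since $1/(2-p)=1/2+1/\nu$, counting poles and applying the residue theorem gives
\begin{equation}\label{count}
k=\delta+M+N,\qquad n=\frac k2+\frac\varepsilon\nu-\delta\kappa,\qquad \nu n=\frac{\gamma M}\kappa-\delta\kappa a_1 .
\end{equation}
At a point of type~6 we have $B+\nu\sim\const\cdot x^{-j}$ with rational $j$. Linearization at $-x^2/(\nu t)$ gives
\begin{equation}\label{j}
j^2-(1+\nu-\kappa\nu)j+\nu=0 .
\end{equation}

\emph{Case $\delta=1$.} We have $\kappa(\nu-a_1)=(1+\gamma)\beta+1+2\gamma$. Eliminating $k$ and $n$ from~\eqref{count}, we get
\[
\beta(1+\gamma-\gamma M)=M+\varepsilon+(1+2\gamma)N .
\]
As $\beta<2$, either $\beta\in\{0,p,1\}$, or $M=\varepsilon=0$, $N=1$ and $\beta=2-p$. In the latter case $q=1$, $\kappa=1+\gamma$ and $n=-\gamma\ne0$, so a point of type~6 exists. Equation~\eqref{j} becomes $j^2+(\gamma\nu-1)j+\nu=0$. It has integer coefficients and a rational root, so its roots are negative integers. Hence $\gamma\nu-1\le\nu+1$, which gives $\gamma=1$ and $\beta=3/2$. The resulting series $W_0$, $W_p$, $W_1$ and $W_{3/2}$ are solutions 1), 2), 3) and~6). This also proves the second assertion of the lemma.

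\emph{Case $\delta=0$.} Here $n>0$, so $M=1$, $\kappa=\gamma/(\nu n)$ and $q$ divides $k-1$. If $k=1$, then $\kappa=\gamma/(1+2\gamma)$ or $\kappa=\gamma/(2+2\gamma)$. These are the exponents of solutions 4) and~5), which have points of type~3 when $C\ne0$. By the uniqueness of the expansion at such a point, $w$ is one of them.

Suppose that $k\ge2$, so that $n\ge1$. The roots $j_1\le j_2$ of~\eqref{j} are rational, and one of them is positive because $n>0$. Moreover $j_1j_2=\nu>2$ and $(j_1-1)(j_2-1)=\gamma/n>0$. So both roots exceed~$1$, and all the points of type~6 lie at $x=\infty$.

A point with exponent $j$ contributes $\mathop{\rm ord}(B+\nu)/j$ to~$n$. If $j=j_2>j_1$, the expansion of $B$ is a power series in $x^{-j_2}$, unique up to scaling. So there is at most one such point, and $B+\nu$ has a simple zero there. With $a=1/j_1$ and $b=1/j_2$ we obtain $0<b\le a<1$ and
\[
n=la+\varepsilon'b,\qquad 2n=k+2\varepsilon ab,\qquad 4n(1-a)(1-b)=1-2ab,
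\]
where $l\in\mathbb Z$ and $\varepsilon'\in\{0,1\}$. The last relation and $n\ge1$ imply $a>1/2$. Therefore
\[
S:=\frac{2n(1-a)}a=\frac{1-2ab}{2a(1-b)}\in(0,1),\qquad
I:=2l-k=S+2\varepsilon ab-\frac{2\varepsilon'b}a\in\mathbb Z .
\]
We exclude the four values of $(\varepsilon,\varepsilon')$ in turn.

For $(0,0)$, the number $I=S$ is not an integer.

For $(1,0)$ we have $0<I<2$, so $I=1$. Then $2a(1-b)=1$ and $n=a<1$.

For $(1,1)$ we have $I<S<1$, while $I=(1-a)(k-2b)/a>0$.

For $(0,1)$ we have $I\in\{-1,0\}$ and $2a(1-b)I=(1-2b)^2-2ab$. If $I=-1$, then $(1-2b)(1-2b+2a)=0$, so $b=1/2$ and $n=1/2$. If $I=0$, then $2ab=(1-2b)^2$ and $k(1-a)=2b$. Since $a\ge b$, we have $b<1/2$. Write $1-2b=r/m$ with coprime integers $0<r<m$. Then
\[
\gamma=\frac{m^2-r^2}{2r^2},\qquad k-1=\frac{r(2r-m)}{m^2-mr-r^2}.
\]
Thus $r^2$ divides $q$, and hence $k-1$. It follows that $r$ divides $m$, so $r=1$ and $k-1\le0$. This is the last contradiction.
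\end{proof}

\section{Invariance of algebraic solutions}

We now show that the singular points of a non-invariant algebraic solution could never collide in complex time. Fact~(T) then forces self-similarity.

Consider the formal Taylor series in $t$ which solves~\eqref{eq} with an ascending Puiseux series $w_0=cx^\beta+\cdots$, $\beta<2$, as the initial value. It splits into homogeneous \emph{components} for $\deg x=1$, $\deg t=2-\beta$. Each component is a power of $x$ times a power series in $tx^{\beta-2}$. The lowest one is $W_\beta$ up to scaling.

\begin{lemma}\label{init}
If all the components are algebraic functions, then $\beta\in\{0,1,p\}$ or $w_0=cx^\beta$.
\end{lemma}

\begin{proof}
Let $\gamma>0$. By Lemma~\ref{selfsim} we may assume that $\gamma=1$ and that the lowest component $W$ is solution~6). Suppose that there is a next component $\varphi$, of degree $\lambda>3/2$. It solves $\varphi_t=(W\varphi)_{xx}$. So at $t=1$ we have
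\[
(W\varphi)_{xx}=2(\lambda\varphi-x\varphi_x),\qquad W=\sigma\bigl(\sigma+\tfrac32\bigr)^2,\quad x=\sigma^2-\tfrac94 .
\]
On the $\sigma$-sphere this equation is singular only at $0$, $\infty$ and~$-3/2$. Each branch of $\varphi$ has order at least $-1$ at $0$ and order $-2\lambda$ at~$\infty$. Its order $r$ at $-3/2$ satisfies $12\lambda-18=(r-4)(5-r)$. Hence $r>4$ and $r-1-2\lambda=(r-4)(r+1)/6>0$. The product of all the branches is then a nonzero rational function with more zeros than poles, which is absurd.

Let $\gamma<0$. Then $1+\gamma\beta>0$. The components of the closed form $dv$ in~\eqref{pet} are algebraic and of positive degree. By Euler's identity they have algebraic homogeneous primitives. Inverting $v$ component by component, we see that the image under~\eqref{pet} is a series of the same kind with algebraic components. It has $\tilde\gamma>0$ and $\tilde\beta=(1+2\gamma)\beta/(1+\gamma\beta)<2$. The values $\tilde\beta=0,\tilde p,1$ correspond to $\beta=0,1,p$, and monomial initial values correspond to each other. So the first case applies.
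\end{proof}

\begin{lemma}\label{rigid}
Every solution algebraic in $x$ is Lie invariant.
\end{lemma}

\begin{proof}
\emph{Continuation in time.} Expand one branch at infinity as $w=c(t)x^\alpha+\cdots$. If $\alpha<2$, the coefficients are polynomials in $t$, and we put $T=\CC$. If $\alpha=2$, then $c=-1/(\nu t)$ after a shift of~$t$. The other coefficients solve successive linear equations, so they are holomorphic on the universal covering $T$ of $\CC\setminus\{0\}$. In both cases $T\simeq\CC$, and $c$ has no zeros on~$T$.

The coefficients of a polynomial relation $P(t;x,w)=0$ solve a linear system built from those of the series. So they can be chosen holomorphic on~$T$.

Fix $t_1\in T$ and put $\tau=t-t_1$. Dividing $P$ by a power of $\tau$, we see that $w_0=w|_{t=t_1}$ is a nonzero algebraic function. Let $\mathcal C_{t_1}$ be its compact Riemann surface. By~\eqref{eq}, the Taylor series $\hat w$ of $w$ in $\tau$ has coefficients in $\CC(\mathcal C_{t_1})$, and it satisfies $P=0$. If $w_0=\const\cdot(x-x_0)^\beta$ with $\beta\ne2$, then $w$ is self-similar. We assume that this happens for no~$t_1$.

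\emph{Local charts.} Take a point of $\mathcal C_{t_1}$. Let $z$ be a local parameter with $x-x_0=z^e$ or $x=z^{-e}$, and let $\beta$ be the leading exponent of $w_0$ in $x-x_0$ or in~$x$. We claim that near this point $\hat w$ has a convergent parametrization
\begin{equation}\label{chart}
x=s(\tau)+\zeta^{\pm e}U_1(\tau,\zeta),\qquad w=\zeta^{\pm\beta e}U_2(\tau,\zeta),
\end{equation}
where $U_1$ and $U_2$ do not vanish and $\zeta|_{\tau=0}$ is a local parameter. By (A) and the relation $P=0$, it is enough to obtain formal power series with $\zeta=z$ or $\zeta=w^{1/(\beta e)}$.

If $\beta\ge2$ at a finite point, or $\beta\le2$ at infinity, then~\eqref{eq} gives $z^{\mp\beta e}\hat w\in\CC[[\tau,z]]$, as required.

In the other cases all the components of $\hat w$ are algebraic. Indeed, rescale $z\to\epsilon z$ and $\tau\to\epsilon^{e|2-\beta|}\tau$ in $P=0$, and apply the Newton--Puiseux theorem in~$\epsilon$. Lemma~\ref{diverge} now excludes $\beta>2$ at infinity. At a finite point Lemma~\ref{init} leaves $\beta\in\{0,1,p\}$.

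Let $\beta=0$. If $w_0$ had a first non-integer exponent $\lambda$, the component of degree $\lambda$ would solve a linear heat equation with initial value $\const\cdot(x-x_0)^\lambda$. This series diverges. So $e=1$ and $\hat w\in\CC[[\tau,z]]$.

Let $\beta\in\{1,p\}$. Invert the series formally as $x=X(\tau,w)$, and write $1/X_w=w^{1-1/\beta}Y(\tau,w)$. Equation~\eqref{eq} implies
\begin{equation}\label{hod}
\vartheta(\vartheta+\gamma_1)Y=-w^m(1/Y)_\tau,\qquad \vartheta=w\p_w,\quad m=(2-\beta)/\beta>0,
\end{equation}
where $\gamma_1=\gamma$ for $\beta=1$ and $\gamma_1=-\gamma$ for $\beta=p$. For $\deg w=1$, $\deg\tau=m$, the components $Y_N=\sum_n y_n\tau^nw^{N-nm}$ are algebraic, and $Y_0$ is a nonzero constant. Moreover, $(1/Y)_N+Y_N/Y_0^2$ is a polynomial in the lower components.

By induction, each $Y_N$ is a finite sum. Indeed, for large $n$ equation~\eqref{hod} gives
\[
(n+1)y_{n+1}=Y_0^2(N-nm)(N-nm+\gamma_1)y_n,
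\]
so an infinite series would diverge. Let $\lambda_N$ be the lowest exponent of $w$ in a nonzero~$Y_N$. If $(1/Y)_N$ has no exponent below $\lambda_N$, then~\eqref{hod} gives $\lambda_N\in\{0,-\gamma_1\}$.

Suppose that some $\lambda_N$ is negative, and let $N_0$ be the first such degree. Then $\lambda_{N_0}=-\gamma_1<0$. We have $\lambda_N>-\gamma_1N/N_0$ for all $N>N_0$, because at a first failure the preceding remark would give $\lambda_N\in\{0,-\gamma_1\}$. Assign the weight $\lambda+\gamma_1N/N_0$ to a monomial $\tau^nw^\lambda$ of degree~$N$. Both variables get positive weights, and the lowest weight part of $Y$ is $Y_0+h\tau^nw^{-\gamma_1}$ with $h\ne0$.

Let $s(\tau)$ be the part of $X$ free of~$w$. Taking lowest weight parts in $P=0$ shows that the lowest weight part of $X-s(\tau)$ is algebraic. But it is a primitive of
\[
\frac{w^{1/\beta-1}\,dw}{Y_0+h\tau^nw^{-\gamma_1}},
\]
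and this form has nonzero residues at the zeros of the denominator. So no $\lambda_N$ is negative. Thus $Y$ is an invertible power series in $\tau$ and $\zeta=w^{1/(\beta e)}$, and integration gives~\eqref{chart}.

\emph{Rigidity.} Finitely many charts~\eqref{chart} cover $\mathcal C_{t_1}$. They represent the same series $\hat w$, so they glue into a smooth family of compact Riemann surfaces over a neighbourhood of~$t_1$. The degree of $x$ is constant in this family, and $w$ separates the sheets over a generic value of~$x$. Hence the fibres are the surfaces~$\mathcal C_t$. By~\eqref{chart}, the zeros and poles of $dx$ and $w$ form disjoint sections with constant multiplicities.

As $t_1$ is arbitrary, we obtain a holomorphic family of marked surfaces over $T\simeq\CC$. By (T) it is locally trivial. In a trivialization the divisors of $dx$ and $w$ do not depend on~$t$. Therefore
\[
w=a(t)\,f\Bigl(\frac{x-s(t)}{\rho(t)}\Bigr).
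\]
At a fixed time $t_1$ this gives $w_t+(c_3x+c_4)w_x=c_5w$ with constant~$c_i$. Take the operator~\eqref{V} with $c_1=2c_3-c_5$ and $c_1t_1+c_2=1$. Its characteristic solves the linearized equation and vanishes at $t=t_1$. By analyticity it vanishes identically.
\end{proof}

Lemmas~\ref{nolog}, \ref{rigid} and~\ref{selfsim} prove Theorem~\ref{T1} in the remaining case of rational $\mu>0$.

\begin{proof}[Proof of Theorem~\ref{T3}]
Here $-1/2<\gamma<0$. By Lemmas~\ref{nolog} and~\ref{rigid}, $w$ is algebraic in $x$ and invariant under an operator~\eqref{V}. The Lie derivative of the form $dv$ from~\eqref{pet} along $V$ is $\chi\,dv$, where $\chi=(1+2\gamma)c_3-\gamma c_1$. If $\chi\ne0$, then the potential $v=dv(V)/\chi$ is algebraic in~$x$. The image of $w$ under~\eqref{pet} is then algebraic in $\tilde x$, and Theorem~\ref{T1} applies to it.

Let $\chi=0$. The case $c_1=c_3=0$ was settled at the start of the proof of Lemma~\ref{selfsim}. Otherwise $w$ is self-similar with $\kappa=2\gamma/\nu$ and $\beta=-1/\gamma>2$, and $dv(V)$ is constant. This means that
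\[
\gamma t\,w^\gamma(w-w_*)_x=h=\const,\qquad w_*=-x^2/(\nu t).
\]
By Lemmas~\ref{local} and~\ref{diverge}, $\alpha\le2$ at all finite points, so $w^\gamma dx$ has no residues there. At infinity $\alpha=2$, and every branch has the expansion
\[
w^\gamma=w_*^\gamma-\frac{\nu h}{(1-2\gamma)x}+o(x^{-1}).
\]
The residue theorem gives $h=0$, so $w$ is solution~4) in~\eqref{list}.
\end{proof}

\section{Conclusion}

For the equations in Theorems~\ref{T1} and~\ref{T2}, no nonclassical, conditional or potential symmetry, and no other method, can add a closed-form solution to the known lists. At the level of explicit solutions this answers the question of~\cite{PI} about other kinds of symmetry. Their only contribution beyond Lie reduction is the King--Rosenau solution.

We have not treated the rational exponents $\mu\in(-2,0)$ other than~$-1$, nor the linearizable case $\mu=-2$. Theorem~\ref{T1} does not extend to all of them, since further closed-form solutions are known for $\mu=-2$, $-3/2$, $-4/3$ and~$-1/2$ \cite{GS,Iva,King}. Are there only finitely many such exceptional exponents? What changes when a convection term is added? Can solutions given in implicit or parametric form be classified in a similar way?

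\end{document}
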